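\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Short Proof of the Non-Equivalence of Rearranged Walsh and
  Trigonometric Systems in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give an elementary proof that no rearrangement of the Walsh
  system is equivalent to the trigonometric system in $L_p$ for
  $1\le p\le\infty$, $p\neq2$. Hinrichs and Wenzel showed this for
  several classes of rearrangements. Sanders treated all of them
  using the Balog-Szemer\'edi-Gowers theorem and Pl\"unnecke's
  inequality. The proof given here needs only orthogonality,
  H\"older's inequality and one direct count.
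\end{abstract}

\section{Introduction}

The square of every Walsh function is $1$, whereas distinct
exponentials have distinct squares. This algebraic difference between
the two systems is visible in every $L_p$-norm with $p\neq2$. For the
Walsh-Paley order, non-equivalence was proved by Young \cite{Y}, and
with estimates of power type by Wojtaszczyk \cite{W}. Hinrichs and
Wenzel \cite{HW} reduced the question to a counting problem, which
they solved for dyadically linear and piecewise linear rearrangements.
They also considered small perturbations of such orderings.

Sanders \cite{S2} proved non-equivalence for arbitrary rearrangements
and $1<p<\infty$, $p\ne2$, referring to Wojciechowski \cite{Wc} for
the endpoints. He treats the counting problem by first extracting a
set with small sumset from the graph of the rearrangement, using the
Balog-Szemer\'edi-Gowers theorem, and then applying Pl\"unnecke's
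inequality to that set.

The purpose of this note is to replace both of these theorems by a
count of a few lines. We also shorten the analytic part of \cite{HW}.
Neither the Riesz projection nor interpolation of operators is needed,
and $p=1,\infty$ require no separate treatment. The resulting proof is
self-contained and does not distinguish between types of
rearrangements.

Let $e_k(s)=\exp(2\pi iks)$. We write $k_0,k_1,\ldots$ for the binary
digits of $k\in\mathbb N_0$ and $\oplus$ for digitwise addition modulo
$2$. The Walsh functions on $[0,1)$ are $w_k=\prod_i r_i^{k_i}$, where
$r_i(t)=(-1)^{\lfloor2^{i+1}t\rfloor}$. Thus $w_kw_l=w_{k\oplus l}$,
and the first $2^n$ Walsh functions form an orthonormal basis of the
space of functions constant on the dyadic intervals of length
$2^{-n}$. We put $[N]=\{0,\ldots,N-1\}$ and $1/p+1/p'=1$.

Throughout, $\sigma$ is a permutation of $\mathbb N_0$. The systems
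$(e_k)_{k\ge0}$ and $(w_{\sigma(k)})_{k\ge0}$ are \emph{equivalent in
$L_p$} if, for some constant $C$,
\begin{equation}\label{eq:equiv}
  \frac1C\Big\|\sum_k\xi_ke_k\Big\|_p\le
  \Big\|\sum_k\xi_kw_{\sigma(k)}\Big\|_p\le
  C\Big\|\sum_k\xi_ke_k\Big\|_p
\end{equation}
for all finitely supported complex sequences $(\xi_k)$.

The note is arranged as follows. In Section 2 we show that
\eqref{eq:equiv} forces the key functions of \cite{HW} to have a large
$L_4$-norm. As in \cite{S2}, this is done by estimating their
$L_2$-norm in terms of the $L_4$-norm and an $L_q$-norm with $q<2$.

In Section 3 we show that this $L_4$-norm is always small. Its
combinatorial meaning was found in \cite{HW}, and the idea of
exploiting multiplication by $2$ on the graph of $\sigma$ is due to
Sanders \cite{S1,S2}. The new step is Theorem~\ref{thm:count}. Its
proof is in the spirit of the counting arguments of Katz and Tao
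\cite{KT}, where a configuration is recovered from a few pieces of
data.

Section 4 combines the two estimates. It also derives the sharper
counts of \cite{HW} for linear and piecewise linear rearrangements,
without the induction used there.

\section{The key functions}

For a set $I\subset\mathbb N_0$ with $N\ge1$ elements, let
\[ F_I^\sigma(s,t)=\sum_{k\in I}e_k(s)w_{\sigma(k)}(t)
   \qquad\mbox{and}\qquad D_I(s)=\sum_{k\in I}e_k(s).
\]
Norms of $F_I^\sigma$ are taken on $[0,1)^2$. By orthogonality,
$\|F_I^\sigma\|_2^2=N$. The following lemma contains all the duality
we need.

\begin{lemma}\label{lem:kernel}
  Suppose that \eqref{eq:equiv} holds for some $p\in[1,\infty]$ with
  $p\ne2$, and let $q=\min(p,p')$. Then
  $\|F_I^\sigma\|_q\le C\|D_I\|_q$.
\end{lemma}

\begin{proof}
  Fix $s$ and put $f=F_I^\sigma(s,\cdot)$. It suffices to show that
  $\|f\|_q\le C\|D_I\|_q$. If $p<2$, this is the right hand inequality
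  in \eqref{eq:equiv} for the coefficients $(e_k(s))_{k\in I}$, since
  $\sum_{k\in I}e_k(s)e_k$ is a translate of $D_I$.

  Let $p>2$. Since $f$ is a dyadic step function, there is a step
  function $g$ on the same intervals with $\|g\|_p=1$ and
  $\int fg=\|f\|_q$. Write $g$ as a finite sum
  $\sum_k\xi_kw_{\sigma(k)}$ and let $h=\sum_k\xi_ke_k$. Then
  $\|h\|_p\le C$ by \eqref{eq:equiv}, so
  \[ \|f\|_q=\sum_{k\in I}\xi_ke_k(s)=\int_0^1h(u)D_I(s-u)\,du
     \le C\|D_I\|_q. \qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:lower}
  Under the same assumptions, if $I$ consists of $N$ consecutive
  integers, then
  \[ \bigg(\frac{N^3}{\|F_I^\sigma\|_4^4}\bigg)^{2-q}
     \le C^{2q}(1+\log N)^2.
  \]
\end{proposition}

\begin{proof}
  Summing the geometric series gives $|D_I(u)|\le\min(N,1/|2u|)$ for
  $|u|\le1/2$. Hence $\|D_I\|_1\le1+\log N$, and
  Lemma~\ref{lem:kernel} shows that $F=F_I^\sigma$ satisfies
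  \[ \|F\|_q^q\le C^q\|D_I\|_q^q\le C^qN^{q-1}(1+\log N).
  \]
  Since $2=\frac2{4-q}\cdot q+\frac{2-q}{4-q}\cdot4$, H\"older's
  inequality yields
  \begin{equation}\label{eq:holder}
    N^{4-q}=\big(\|F\|_2^2\big)^{4-q}
    \le\big(\|F\|_q^q\big)^2\big(\|F\|_4^4\big)^{2-q}.
  \end{equation}
  Inserting the first estimate into the second proves the claim.
\end{proof}

\section{The $L_4$-norm}

For a finite subset $\Gamma$ of an abelian group, let
\[ Q(\Gamma)=\{(a,b,c,d)\in\Gamma^4: a+d=b+c\}.
\]
The cardinality $\#Q(\Gamma)$ is known as the additive energy of
$\Gamma$. We are interested in the graph
\[ \Gamma_I^\sigma=\{(k,\sigma(k)):k\in I\}
   \subset\mathbb Z\times(\mathbb N_0,\oplus).
\]

\begin{lemma}\label{lem:four}
  $\|F_I^\sigma\|_4^4=\#Q(\Gamma_I^\sigma)$.
\end{lemma}

\begin{proof}
  The functions $\chi_{(k,l)}(s,t)=e_k(s)w_l(t)$ are orthonormal and
  satisfy $\chi_a\chi_d=\chi_{a+d}$. So
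  $(F_I^\sigma)^2=\sum_{a,d\in\Gamma_I^\sigma}\chi_{a+d}$, and the
  inner product of this function with itself counts the solutions of
  $a+d=b+c$.
\end{proof}

In view of Proposition~\ref{prop:lower}, we have to improve the
trivial bound $\#Q(\Gamma_I^\sigma)\le N^3$ by a power of $N$. The
improvement comes from the identity
\[ (a-b)+(a-c)+(b+c)=2a.
\]

\begin{theorem}\label{thm:count}
  Let $\Gamma$ be a set of $N$ elements of an abelian group such that
  the map $(a,y)\mapsto2a-y$ is injective on $\Gamma^2$. Then
  $\#Q(\Gamma)\le N^{11/4}$.
\end{theorem}

\begin{proof}
  To each $(a,b,c,d)\in Q=Q(\Gamma)$ we attach the three equations
  \begin{equation}\label{eq:three}
    x_1-y_1=a-b,\qquad x_2-y_2=a-c,\qquad x_3+y_3=b+c.
  \end{equation}
  Let $\alpha,\beta,\gamma\ge1$ be their respective numbers of
  solutions $(x_i,y_i)\in\Gamma^2$, regarded as functions on $Q$.

  The equation defining $Q$ can be written as $c-d=a-b$. So each pair
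  $(a,b)\in\Gamma^2$ has exactly $\alpha$ extensions to an element of
  $Q$, where $\alpha$ depends only on that pair. Likewise, $(a,c)$ has
  $\beta$ extensions and $(b,c)$ has $\gamma$ extensions. Therefore
  \[ \sum_Q\frac1\alpha=\sum_Q\frac1\beta=\sum_Q\frac1\gamma=N^2.
  \]

  Next, $\sum_Q\alpha\beta\gamma$ counts the ways to choose an element
  of $Q$ together with a solution of all of \eqref{eq:three}. Adding
  the three equations gives
  \[ x_1-y_1+x_2-y_2+x_3=2a-y_3.
  \]
  By hypothesis, the five elements on the left determine $a$ and
  $y_3$. They then determine $b$ and $c$ by \eqref{eq:three}, and
  finally $d=b+c-a$. Hence
  \[ \sum_Q\alpha\beta\gamma\le N^5.
  \]
  Now H\"older's inequality shows that
  \[ \#Q=\sum_Q\Big(\frac1\alpha\cdot\frac1\beta\cdot\frac1\gamma
     \cdot\alpha\beta\gamma\Big)^{1/4}
     \le\big(N^2\cdot N^2\cdot N^2\cdot N^5\big)^{1/4}. \qedhere
  \]
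\end{proof}

\begin{corollary}\label{cor:upper}
  If $\#I=N$ then $\|F_I^\sigma\|_4^4\le N^{11/4}$.
\end{corollary}

\begin{proof}
  For $a=(k,\sigma(k))$ and $y=(l,\sigma(l))$ we have
  $2a-y=(2k-l,\sigma(l))$. The second coordinate determines $l$, and
  then the first determines $k$. So Theorem~\ref{thm:count} applies to
  $\Gamma_I^\sigma$, and Lemma~\ref{lem:four} gives the claim.
\end{proof}

\section{Application to rearrangements}

\subsection{Arbitrary rearrangements}

The main result is now immediate.

\begin{theorem}\label{thm:main}
  For every permutation $\sigma$ and every $p\in[1,\infty]$ with
  $p\ne2$, the systems $(e_k)$ and $(w_{\sigma(k)})$ are not
  equivalent in $L_p$.
\end{theorem}

\begin{proof}
  Otherwise Proposition~\ref{prop:lower} and
  Corollary~\ref{cor:upper} with $I=[N]$ would give
  \[ N^{(2-q)/4}\le C^{2q}(1+\log N)^2\qquad\mbox{for all }N.
  \]
  This is impossible, since $q<2$.
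\end{proof}

\begin{remark}
  The theorem covers all rearrangements considered in \cite{HW}. For
  the statements there about $(e_{\sigma(k)})$ and $(w_k)$, apply it
  to $\sigma^{-1}$. The proof is also valid word for word when
  $\sigma$ is a bijection from $\mathbb Z$ onto $\mathbb N_0$ and the
  sums in \eqref{eq:equiv} run over $\mathbb Z$. This gives the
  version for the full trigonometric system in
  \cite[Theorem 1.1]{S2}.
\end{remark}

\subsection{Linear and piecewise linear rearrangements}

Call $\sigma$ \emph{dyadically linear} if
$\sigma(x\oplus y)=\sigma(x)\oplus\sigma(y)$ for all $x,y$. Call it
\emph{piecewise linear} if $\sigma(0)=0$ and
$\sigma(2^n+x)=2^n+\sigma_n(x)$ for $x\in[2^n]$, where each $\sigma_n$
is a dyadically linear permutation of $[2^n]$. The Walsh-Paley and the
original Walsh order are of the first kind, and the Walsh-Kaczmarz
order is of the second.

Besides non-equivalence, Theorems 5.4 and 5.8 of \cite{HW} assert the
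bound $6^n$ for the sizes of certain sets of triples $A_n^\sigma$ and
$\tilde A_n^\sigma$. These sets correspond bijectively to
$Q(\Gamma_I^\sigma)$ for $I=[2^n]$ and $I=2^n+[2^n]$, respectively,
because three entries of a quadruple determine the fourth. The next
proposition therefore completes the proof of those two theorems.

\begin{proposition}\label{prop:linear}
  If $\sigma$ is dyadically linear and $I=[2^n]$, or if $\sigma$ is
  piecewise linear and $I=2^n+[2^n]$, then
  $\#Q(\Gamma_I^\sigma)=6^n$.
\end{proposition}

\begin{proof}
  In the second case
  $\sigma(2^n+x)\oplus\sigma(2^n+y)=\sigma_n(x\oplus y)$. Since
  $\sigma$ and $\sigma_n$ are injective, in both cases we are counting
  the $(x,y,u,v)\in[2^n]^4$ with $x+y=u+v$ and $x\oplus y=u\oplus v$.
  By the familiar carry identity
  \begin{equation}\label{eq:carry}
    x+y=(x\oplus y)+2\sum_ix_iy_i2^i,
  \end{equation}
  these conditions say that $x_i\oplus y_i=u_i\oplus v_i$ and
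  $x_iy_i=u_iv_i$ for all $i<n$, that is, $x_i+y_i=u_i+v_i$. There are
  $1+4+1=6$ solutions in each digit.
\end{proof}

\begin{remark}
  Identity \eqref{eq:carry}, which is used in a similar way in
  \cite{S1}, also gives \cite[Theorem 5.2]{HW}: for any map $\psi$, at
  most $3^n$ pairs $(x,y)\in[2^n]^2$ satisfy $\psi(x\oplus y)=x+y$.
  Indeed, $z=x\oplus y$ then determines all products $x_iy_i$. This
  leaves at most one choice of $(x_i,y_i)$ if $z_i=0$ and at most two
  if $z_i=1$. Summing over $z$ gives $(1+2)^n$.
\end{remark}

\noindent{\bf Final remarks:} {\bf 1.} The proof gives explicit
estimates for finite systems. If $\sigma$ is a permutation of
$I=[2^n]$, the function $g$ in Lemma~\ref{lem:kernel} lies in the span
of the first $2^n$ Walsh functions. So \eqref{eq:equiv} is needed only
for coefficients supported in $[2^n]$, and any constant valid for
these satisfies
\[ C\ge(1+n\log2)^{-1/q}\,\lambda^{n|1/p-1/2|}.
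\]
Here $\lambda=2^{1/4}$ in general, and $\lambda=4/3$ for linear
$\sigma$, which includes the Walsh-Kronecker orders. For $1<p<\infty$
one may replace $1+n\log2$ by $q'$, since the pointwise bound on $D_I$
gives $\|D_I\|_q^q\le q'N^{q-1}$.

{\bf 2.} Sanders \cite{S2} also proved an exponential lower bound for
the $L_p$-operator norm, $1\le p<2$, of a linear map $T$ sending the
first $N=2^n$ Walsh functions to arbitrary distinct exponentials. This
follows in the same way. For fixed $t$, the function
$\sum_{j<N}w_j(t)w_j$ is $N$ times the indicator of an interval of
length $1/N$. So $F(s,t)=\sum_{j<N}w_j(t)(Tw_j)(s)$ satisfies
$\|F\|_p^p\le\|T\|^pN^{p-1}$. As in Corollary~\ref{cor:upper} we have
$\|F\|_4^4\le N^{11/4}$, and \eqref{eq:holder} yields
$\|T\|\ge2^{n(2-p)/(8p)}$.

{\bf 3.} We do not claim that the exponent $11/4$ is optimal. By
Proposition~\ref{prop:linear}, it cannot be lowered below
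$\log_26=2.58\ldots$.

\end{document}
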